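\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,xcolor,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\sq}{\sqrt{\mathfrak{q}_n}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\GP}{G\!P}
\newcommand{\GQ}{G\!Q}
\newcommand{\SDT}{\mathsf{SetDecTab}}
\newcommand{\revrow}{\mathsf{revrow}}
\newcommand{\Pdec}{P_{\mathsf{dec}}}
\newcommand{\Qdec}{Q_{\mathsf{dec}}}
\newcommand{\Thi}{T^{\mathsf{highest}}}
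\newcommand{\Tlo}{T^{\mathsf{lowest}}}

\begin{document}
\title{Set-valued decomposition insertion and\\ square root queer crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Decomposition insertion identifies each component of a tensor power of the standard queer crystal with a crystal of decomposition tableaux. We extend this correspondence to set-valued words, by showing that shifted $K$-theoretic jeu de taquin can be carried out with square root crystal operators. This leads to a proof of the Cho--Ikeda conjecture that set-valued decomposition tableaux generate the $K$-theoretic Schur $P$-functions. It also settles two conjectures of Marberg and Tong: these tableaux form a connected crystal with a unique highest weight element, and every finite normal square root queer crystal has a $\GP$-positive character. We give an obstruction to the analogous construction for primed words.
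\end{abstract}

\tableofcontents

\section{Introduction}

\defn{Queer crystals}, or $\q_n$-crystals, are directed graphs that encode representations of the quantum queer superalgebra. Grantcharov et al.\ \cite{GJKKK} modeled the connected normal ones on \defn{decomposition tableaux}, whose generating functions are the Schur $P$-polynomials. The link between words and tableaux is \defn{decomposition insertion} $w\mapsto(\Pdec(w),\Qdec(w))$. The main theorem of Marberg and Tong's article \cite[Thm.~3.21]{MT1} says that the fibers of $\Qdec$ are the components of the crystal of words, and that $\Pdec$ maps each fiber isomorphically onto a crystal of tableaux. It covers both ordinary words, where it goes back to \cite{GJKKK}, and primed words.

The $K$-theoretic version of this theory has remained conjectural. Cho and Ikeda predicted \cite[Conj.~3.2]{MT2} that the \defn{$K$-theoretic Schur $P$-function} of \cite{IN} is a sum over \defn{set-valued decomposition tableaux}:
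\begin{equation}\label{ci-eq}
\textstyle \GP_\lambda=\sum_{T\in\SDT(\lambda)}x^{\wt(T)}.
\end{equation}
Adapting operators of Yu \cite{Yu}, Marberg and Tong \cite{MT2} made these tableaux into a \defn{square root queer crystal}, or $\sq$-crystal. They conjectured that it is connected with a unique highest weight element, and that all finite normal $\sq$-crystals have $\GP$-positive characters \cite[Conj.~4.36]{MT2}. They also showed that \eqref{ci-eq} holds up to terms $\GP_\mu$ with $|\mu|>|\lambda|$. Marberg, Tong, and Yu \cite{MTY} later proved the type A positivity conjecture and verified \eqref{ci-eq} for one-row shapes. The type A theory is developed further in \cite{MS}.

Our main result, Theorem~\ref{main-thm}, extends $\Pdec$ to a weight-preserving correspondence on all set-valued words, whose fibers partition the $\sq$-components. We use the construction to prove all three conjectures. In particular, for every $n\geq2$ and every union $\cB$ of components of the crystal of set-valued words of a given length, we obtain
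\[
\textstyle \ch(\cB)=\sum_\lambda c_\lambda\,\GP_\lambda(x_1,\dots,x_n),
\]
where $c_\lambda$ counts the words in $\cB$ that encode increasing shifted tableaux of shape $\lambda$. Theorem~\ref{ch-thm} gives a similar rule for every product $\ch(\cB)\GP_\mu$.

Two parts of \cite[Thm.~3.21]{MT1} are not extended. The isomorphism statement is false for set-valued words when $n\geq 3$ (Example~\ref{two-ex}). For primed words, we show in Section~\ref{primed-sect} that the natural square root operators preserve no set-valued extension of the primed decomposition tableaux, and we obtain a formula for $\GQ_\lambda$ only when the parts of $\lambda$ differ by at least two.

Our main tool is the $K$-theoretic jeu de taquin of Thomas and Yong \cite{TY}. The closest earlier results about it are the Littlewood--Richardson rule of Clifford, Thomas, and Yong \cite{CTY}, and the theorem of Hamaker et al.\ \cite{HKPWZZ} that the weak $K$-Knuth classes of \cite{BS} have $\GP$-positive generating functions. Those results do not involve crystals, and our proofs do not rely on them. The new point is that a slide confined to $n$ rows never leaves a $\sq$-component.

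\section{Preliminaries}

Fix an integer $n\geq2$. We write $[m]=\{1,2,\dots,m\}$, and $\mathbf e_1,\dots,\mathbf e_n$ for the unit vectors in $\mathbb Z^n$. Strict partitions are assumed to have at most $n$ parts.

\subsection{Shifted shapes}

The \defn{shifted diagram} of a strict partition $\lambda$ consists of the boxes $(r,r+j-1)$ with $j\in[\lambda_r]$. If $\lambda$ has $\ell$ parts, then by \cite[Def.~2.1]{IN}, with $\beta=1$ and $b=0$,
\begin{equation}\label{gp-eq}
\GP_\lambda(x_1,\dots,x_n)=\frac1{(n-\ell)!}\sum_{\pi\in S_n}\pi\Bigl(x^\lambda\prod_{i=1}^{\ell}\prod_{j=i+1}^n\frac{(x_i+x_j+x_ix_j)(1+x_j)}{x_i-x_j}\Bigr).
\end{equation}
The symmetric function $\GP_\lambda$ is the limit of these polynomials as $n\to\infty$.

It will be convenient to list parts in increasing order. Let $\lambda^*=(\lambda_n,\dots,\lambda_1)$ and let $\cP$ be the set of all such vectors. We identify $\lambda^*$ with the shifted diagram of $\lambda$, refer to row $n+1-i$ as \defn{level $i$}, and set $\GP[\lambda^*]=\GP_\lambda(x_1,\dots,x_n)$. The $j$th box at level $i$ shares a column with the $(j+1)$th box at level $i+1$.

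For $\alpha,\gamma\in\cP$, write $\alpha\to\gamma$ if $\alpha\subseteq\gamma$ and $\gamma/\alpha$ is a \defn{rook strip}, that is, a possibly empty skew shape with no two adjacent boxes. Equivalently,
\begin{equation}\label{rook-eq}
\gamma-\alpha\in\{0,1\}^n\quad\text{and}\quad\gamma_i<\alpha_{i+1}\text{ whenever $i<n$ and $\gamma_i>0$.}
\end{equation}
Besides \eqref{gp-eq}, the only fact we need about these polynomials is the \defn{Chevalley formula}
\begin{equation}\label{chev-eq}
\textstyle\prod_{i=1}^n(1+x_i)\cdot\GP[\alpha]=\sum_{\alpha\to\gamma}\GP[\gamma].
\end{equation}
Since the product on the left is $1+\GP_{(1)}$, this is the one-box case of the Pieri rule in \cite[\S4]{BR}, which applies to $\GP$-functions by \cite[\S8]{IN}.

\subsection{Square root crystals}

A \defn{set-valued word} is a sequence $w=w_1w_2\cdots w_m$ of nonempty subsets of $[n]$. Let $\bS_n^{\otimes m}$ be the set of these sequences. Define
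\[
w^{(i)}=\{t\in[m]:i\in w_t\}\quad\text{and}\quad\wt(w)=(|w^{(1)}|,\dots,|w^{(n)}|).
\]
The \defn{size} of $w$ is $\sum_t|w_t|$. We call $w$ \defn{ordinary} if each $w_t$ is a singleton, and often omit the braces around singletons.

The $\sq$-crystal operators of \cite{MT2} act on $\bS_n^{\otimes m}$ as follows. For $i\in[n-1]$, replace each $w_t$ by a block of brackets
\[
\texttt{))}\qquad\text{or}\qquad\texttt{)(}\qquad\text{or}\qquad\texttt{((}
\]
according to whether $w_t\cap\{i,i+1\}$ is $\{i\}$, $\{i,i+1\}$, or $\{i+1\}$, and ignore the other sets. Match the brackets in the usual way. Then $f_i$ reverses the last unmatched right bracket and $e_i$ reverses the first unmatched left bracket, changing the relevant set accordingly. The result is $0$ if there is no such bracket. The operators $e_{\bar1}$ and $f_{\bar1}$ apply $e_1$ and $f_1$ to the first set $w_t$ that meets $\{1,2\}$, viewed as a word of length one. They give $0$ if this yields $0$ or if there is no such set.

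Write $v\sim w$ if the two words are connected by crystal operators. The equivalence classes are the \defn{components} of $\bS_n^{\otimes m}$, and a \defn{subcrystal} is a union of components. A $\sq$-crystal is \defn{normal} if each of its components is isomorphic to a component of some $\bS_n^{\otimes m}$. The \defn{character} of a finite crystal is $\ch(\cB)=\sum_{b\in\cB}x^{\wt(b)}$.

Let $\sigma_i$ be the involution reversing each $i$-string. Along a string, $f_i$ alternately adds a letter $i+1$ and deletes a letter $i$, and the number of steps is even. It follows that $\sigma_i$ exchanges $\wt(w)_i$ and $\wt(w)_{i+1}$, so subcrystals have symmetric characters.

On ordinary words, the squares of the operators above are the \defn{classical} $\q_n$-crystal operators used in \cite{MT1}, and $\sigma_i$ is the classical string reversal.

\subsection{Signature rules}

Let $X$ and $Y$ be finite sets of positive integers. Write $X\prec Y$ if $|X\cap[t-1]|\geq|Y\cap[t]|$ for all $t\geq 1$. This means that for each $j\leq |Y|$, the $j$th smallest element of $X$ exists and is less than the $j$th smallest element of $Y$. Write $X\nearrow Y$ if there is an injection $g:X\to Y$ with $g(x)>x$ for all $x$.

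The \defn{path} of $w$ starting at $\alpha\in\mathbb Z^n$ is the sequence $y(t)=\alpha+\wt(w_1\cdots w_t)$ for $0\leq t\leq m$.

\begin{lemma}\label{sign-lem}
Let $y$ be the path of $w$ starting at $\alpha$. For $t\in w^{(i)}$ set
\[
d_i(t)=y_{i+1}(t-1)+y_{i+1}(t)-2y_i(t).
\]
\begin{enumerate}
\item[(a)] One has $f_i(w)\neq0$ if and only if $d_i$ takes a value less than $2(\alpha_{i+1}-\alpha_i)$. In this case $f_i$ changes $w_t$ for the first $t$ at which $d_i$ is minimal.
\item[(b)] One has $f_i(w)=0$ if and only if $w^{(i+1)}\prec w^{(i)}$, and $e_i(w)=0$ if and only if $w^{(i+1)}\nearrow w^{(i)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Count left brackets minus right brackets, up to and including the last right bracket in block $t$. The result is $d_i(t)-2(\alpha_{i+1}-\alpha_i)$. The last unmatched right bracket is where this count first reaches its minimum, provided the minimum is negative. This proves (a), and taking $\alpha=0$ gives the first half of (b). The second half is its mirror image: reversing $w$ and exchanging $i$ with $i+1$ interchanges $e_i$ and $f_i$.
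\end{proof}

\begin{lemma}\label{greedy-lem}
Let $u=\sigma_i(w)$.
\begin{enumerate}
\item[(a)] Suppose $e_i(w)=0$. Then $u^{(i+1)}\supseteq w^{(i+1)}$, and $u^{(i)}$ is the entrywise smallest $Z\subseteq w^{(i)}$ with $|Z|=|w^{(i+1)}|$ and $w^{(i+1)}\nearrow Z$. For each $b\in w^{(i+1)}$, it contains the least element of $w^{(i)}$ exceeding $b$.
\item[(b)] Suppose $f_i(w)=0$. Then $u^{(i)}\supseteq w^{(i)}$, and $u^{(i+1)}$ is the entrywise largest $Z\subseteq w^{(i+1)}$ with $|Z|=|w^{(i)}|$ and $Z\prec w^{(i)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the mirror symmetry it suffices to prove (a). Here $u$ is formed by reversing all unmatched right brackets. Thus $u^{(i+1)}\supseteq w^{(i+1)}$, and $t\in u^{(i)}$ exactly when $t\in w^{(i)}$ and some left bracket is still open just before block $t$.

The three kinds of blocks send the number $c$ of open brackets to $\max(c-2,0)$, $\max(c,1)$, and $c+2$. So $\lceil c/2\rceil$ is the length of a queue in which, at time $t$, first a waiting customer (if any) is served when $i\in w_t$, and then a customer arrives when $i+1\in w_t$. The set $u^{(i)}$ consists of the service times. If $w^{(i+1)}=\{b_1<b_2<\cdots\}$, then the $j$th service time $a_j$ is the least element of $w^{(i)}$ exceeding both $b_j$ and $a_{j-1}$, where $a_0=0$. The claims follow from this recursion.
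\end{proof}

\section{Results}

Sections~\ref{dec-sect} and \ref{hl-sect} recall the crystal of set-valued decomposition tableaux and find its extreme elements. The insertion correspondence is defined in Section~\ref{ins-sect} and analyzed in Section~\ref{proof-sect}. We compute characters in Section~\ref{normal-sect} and turn to primes in Section~\ref{primed-sect}.

\subsection{Set-valued decomposition tableaux}\label{dec-sect}

A \defn{hook word} is a sequence of the form $a_1\geq\dots\geq a_k<a_{k+1}<\dots<a_l$ with $1\leq k\leq l$. A \defn{decomposition tableau} is a filling of a shifted diagram by positive integers whose rows $\rho_1,\rho_2,\dots$ are hook words, such that no hook subword of $\rho_{r+1}\rho_r$ is longer than $\rho_r$. In particular,
\begin{equation}\label{diag-eq}
\text{every entry of $\rho_{r+1}$ is less than the first entry of $\rho_r$.}
\end{equation}
A \defn{distribution} of a filling by sets is obtained by choosing one element from each box. Let $\SDT_n(\lambda)$ be the set of fillings of shape $\lambda$ by nonempty subsets of $[n]$ whose distributions are all decomposition tableaux, and let $\SDT(\lambda)$ be the union over $n$.

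The set-valued word $\revrow(T)$ lists the first row of $T$ from right to left, then the second row from right to left, and so on. When the shape is understood, we identify $T$ with this word.

\begin{proposition}[\cite{MT2}]\label{closed-prop}
The set $\SDT_n(\lambda)$ is a subcrystal of $\bS_n^{\otimes|\lambda|}$.
\end{proposition}

Closure under $e_i$ and $f_i$ is \cite[Thm.~4.18]{MT2}. When $e_{\bar1}$ or $f_{\bar1}$ creates a new distribution, this is the image of an old distribution under the classical operator, and so is a decomposition tableau by \cite[Thm.~2.5(a)]{GJKKK}.

\subsection{Highest and lowest weights}\label{hl-sect}

We twist $e_{\bar1}$ by the same formula as in the classical case:
\[
e_{\bar i}=(\sigma_{i-1}\sigma_i)\cdots(\sigma_1\sigma_2)\,e_{\bar1}\,(\sigma_2\sigma_1)\cdots(\sigma_i\sigma_{i-1}).
\]

\begin{definition}
A set-valued word $w$ is \defn{highest weight} if $e_i(w)=e_{\bar i}(w)=0$ for all $i\in[n-1]$. For $\alpha\in\cP$, it is \defn{$\alpha$-admissible} if its path starting at $\alpha$ is a chain $y(0)\to y(1)\to\dots\to y(m)$ in $\cP$. It is \defn{lowest weight} if it is $0$-admissible, and then its \defn{shape} is the strict partition $\lambda$ with $\lambda^*=\wt(w)$.
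\end{definition}

Placing $t$ in the boxes of $y(t)/y(t-1)$ identifies admissible words with increasing shifted tableaux of skew shape. An ordinary word is $0$-admissible if and only if it is a classical $\q_n$-lowest weight element \cite[\S1]{GJKKK}.

Let $\Tlo_\lambda$ have every entry in row $r$ equal to $n+1-r$. Let $\Thi_\lambda$ have $\lambda'_k-r+1$ in the $k$th box of row $r$, where $\lambda'_k=|\{j:\lambda_j\geq k\}|$. These are the classical lowest and highest weight decomposition tableaux \cite[Thm.~2.5(b)]{GJKKK}. We set $L_\lambda=\revrow(\Tlo_\lambda)$.

A \defn{descending chain} of length $j$ in $w$ consists of positions $t_1<\dots<t_j$ and letters $k_1>\dots>k_j$ with $k_s\in w_{t_s}$. Let $c_j(w)$ be the least possible value of $t_j$.

\begin{lemma}\label{chain-lem}
If $w$ is highest weight and has a descending chain of length $j+1\geq 2$, then $c_{j+1}(w)\geq c_j(w)+2$.
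\end{lemma}

\begin{proof}
Let $M$ be the largest letter in $w$. By Lemma~\ref{sign-lem} we have $w^{(k+1)}\nearrow w^{(k)}$ for all $k$. So for $k<i\leq M$ we can define
\[
q(i,i)=\min w^{(i)}\quad\text{and}\quad q(k,i)=\min\{t\in w^{(k)}:t>q(k+1,i)\},
\]
together with $q(1,1)=\min w^{(1)}$. For ordinary words, such sequences are used in \cite{GHPS}. We first show that
\begin{equation}\label{q-eq}
q(1,i)<q(2,i+1)<q(1,i+1)\quad\text{for }i<M.
\end{equation}
Since $\sigma_k$ and $\sigma_l$ commute when $|k-l|>1$, the operator $e_{\bar 1}$ vanishes on the word $(\sigma_2\cdots\sigma_i)(\sigma_1\cdots\sigma_{i-1})(w)$. We compute this word using Lemma~\ref{greedy-lem}(a).

Put $X_i=w^{(i)}$ and apply $\sigma_k$ for $k=i-1,\dots,1$. Just before $\sigma_k$ acts, the letters $k$ and $k+1$ occupy the positions $w^{(k)}$ and $X_{k+1}\subseteq w^{(k+1)}$, so $e_k$ vanishes. Afterwards they occupy sets $X_k\subseteq w^{(k)}$ and $Y_{k+1}\supseteq X_{k+1}$. By induction,
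\[
X_{k+1}\nearrow X_k,\qquad\min X_k=q(k,i),\qquad q(k,i+1)\in X_k.
\]
Next put $Z_{i+1}=w^{(i+1)}$ and apply $\sigma_k$ for $k=i,\dots,2$. Just before $\sigma_k$ acts, the letters $k$ and $k+1$ occupy $Y_k$ and a set $Z_{k+1}$. We claim that
\[
Z_{k+1}\nearrow X_k\quad\text{and}\quad\min Z_{k+1}\leq q(k+1,i+1).
\]
This holds for $k=i$. If it holds for some $k\geq2$, then $e_k$ vanishes because $X_k\subseteq Y_k$. The new set $Z_k$ is entrywise at most a subset of $X_k$, so $Z_k\nearrow X_{k-1}$. Also $\min Z_k\leq q(k,i+1)$, since the latter lies in $Y_k$ and exceeds $\min Z_{k+1}$. This proves the claim. In the end the letters $1$ and $2$ occupy $X_1$ and $Z_2$. As $e_{\bar1}$ vanishes we have $\min X_1<\min Z_2$, and \eqref{q-eq} follows.

We deduce that $q(k,i)\leq q(k+1,i+1)$ for $k\leq i<M$. Otherwise $q(k,i+1)\leq q(k,i)$, and hence $q(1,i+1)\leq q(1,i)$, contrary to \eqref{q-eq}.

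Finally, suppose a descending chain of length $j$ ends with the letter $k$ in position $t$. Then $t\geq q(k,k+j-1)$ by induction on $j$, since its previous letter $k'>k$ is in a position $t'\geq q(k',k'+j-2)\geq q(k+1,k+j-1)$. Thus $t\geq q(1,j)$. Therefore $c_j(w)=q(1,j)$ for all $j\leq M$, and the lemma follows from \eqref{q-eq}.
\end{proof}

\begin{theorem}\label{extreme-thm}
Let $\lambda$ be a strict partition.
\begin{enumerate}
\item[(a)] The only highest weight element of $\SDT_n(\lambda)$ is $\Thi_\lambda$.
\item[(b)] The only lowest weight element of $\SDT_n(\lambda)$ is $\Tlo_\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Our definitions agree with the classical ones on ordinary words, so only uniqueness needs proof. Let $T\in\SDT_n(\lambda)$ and $w=\revrow(T)$.

Assume $T$ is highest weight. Suppose some row fails to be weakly decreasing in some distribution. Let $r$ be the first such row, and let $t$ be the position in $w$ of its last box. A descending chain meets each earlier row at most once, so $c_r(w)\geq t$. By \eqref{diag-eq}, the first boxes of rows $1,\dots,r-1$ and the last two boxes of row $r$ support a descending chain, so $c_{r+1}(w)\leq t+1$. This contradicts Lemma~\ref{chain-lem}.

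Thus all distributions have weakly decreasing rows. Left-justify these rows. The columns are then strictly decreasing: if $\rho_r=a_1\cdots a_p$ and $\rho_{r+1}=b_1b_2\cdots$ had $b_k\geq a_k$, then $b_1\cdots b_ka_k\cdots a_p$ would be a hook subword that is too long.

Suppose $T\neq\Thi_\lambda$, and let $(r,k)$ be the last box in reading order where the left-justified tableaux differ. By column strictness it contains a letter $v>\lambda'_k-r+1$. The later boxes in column $j$ contain each of $1,\dots,h_j$ once, where $h_j=\lambda_j'-r+1$ for $j<k$ and $h_j\leq\lambda_k'-r<v-1$ for $j\geq k$. Since $e_{v-1}(w)=0$, the later boxes contain $v-1$ more often than $v$. Hence $h_j=v-1$ for some $j<k$. But then $v-1$ lies to the left of $v$ in row $r$, which is impossible. This proves (a).

Now assume $T$ is lowest weight and agrees with $\Tlo_\lambda$ before row $r$. By \eqref{diag-eq} all letters in row $r$ are at most $k=n+1-r$, and no such letter occurs earlier in $w$. By \eqref{rook-eq}, a letter $j<n$ can occur in $w$ only after $j+1$ has occurred twice. So the last two boxes of row $r$ (or its only box) equal $\{k\}$. A hook word ending in $kk$ is weakly decreasing, so every box in the row equals $\{k\}$. Part (b) follows by induction.
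\end{proof}

\subsection{Decomposition insertion}\label{ins-sect}

We recall $K$-theoretic jeu de taquin \cite{CTY,TY} in terms of local rules. Suppose $\beta\to\alpha\to\gamma$. If two boxes of $\gamma/\beta$ are adjacent, then the inner one lies in the first strip $\alpha/\beta$ and the outer one lies in the second strip $\gamma/\alpha$. A box with no neighbor in $\gamma/\beta$ can lie in either strip. Moving every such isolated box to the other strip gives a chain $\beta\to\tilde\alpha\to\gamma$, and we call $\tilde\alpha$ the \defn{toggle} of $\alpha$. Toggling is an involution, and $\alpha\neq\gamma$ if and only if $\beta\neq\tilde\alpha$.

\begin{definition}\label{slide-def}
Suppose $\beta\to\alpha$, and let $w\in\bS_n^{\otimes m}$ be $\alpha$-admissible with path $\alpha(0),\dots,\alpha(m)$. Set $\beta(0)=\beta$ and let $\beta(t)$ be the toggle of $\alpha(t-1)$ between $\beta(t-1)$ and $\alpha(t)$. The \defn{slide} of $w$ into $\alpha/\beta$ is the $\beta$-admissible word $w'\in\bS_n^{\otimes m}$ with path $\beta(0),\dots,\beta(m)$.
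\end{definition}

For fixed $\beta$ and $\gamma$, sliding is a bijection between chains of the two forms
\begin{equation}\label{bij-eq}
\beta\to\alpha(0)\to\dots\to\alpha(m)=\gamma\quad\text{and}\quad\beta=\beta(0)\to\dots\to\beta(m)\to\gamma,
\end{equation}
where only the first step on the left and the last step on the right may be trivial.

\begin{example}
Let $n=2$, $\beta=(0,0)$, and $\alpha=(0,1)$. The word $w=2\,\{1,2\}$ has path $(0,1),(0,2),(1,3)$, and its slide is $w'=2\,2$. These words lie in different $1$-strings, but $w'=f_{\bar1}^2f_1e_{\bar1}^2(w)$.
\end{example}

Suppose the concatenation $uw$ is lowest weight. Slide $w$ into the strips of the path of $u$ one at a time, from last to first. This produces a lowest weight word $w'u'$ with the same weight as $uw$, where $u'$ records the vacated strips. Set $\iota(u,w)=(w',u')$. The shapes that arise fill a rectangular grid, in each square of which the two middle shapes are toggles of each other. Transposing the grid shows that $\iota$ is an involution. This is the \defn{$K$-infusion} of \cite{TY}.

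\begin{definition}\label{ins-def}
For $N\geq0$ let $U_N=L_\mu$, where $\mu=(N+1)\cdot(n-1,\dots,1,0)$. If $w$ is a set-valued word of size $N$, then $U_Nw$ is lowest weight by \eqref{rook-eq}. Define $Q(w)$ and $R(w)$ by
\[
\iota(U_N,w)=(Q(w),R(w)).
\]
Let $\lambda$ be the shape of the lowest weight word $Q(w)$, and define $P(w)$ to be the second entry of $\iota(L_\lambda,R(w))$.
\end{definition}

\begin{theorem}\label{main-thm}
Let $n\geq2$ and $m\geq0$.
\begin{enumerate}
\item[(a)] The map $w\mapsto(P(w),Q(w))$ is a bijection
\[
\bS_n^{\otimes m}\to\bigsqcup_\lambda\SDT_n(\lambda)\times\{\text{lowest weight words of shape $\lambda$ in }\bS_n^{\otimes m}\},
\]
and $\wt(P(w))=\wt(w)$.
\item[(b)] One always has $Q(w)\sim w$. Thus each component of $\bS_n^{\otimes m}$ is the union of the fibers of $Q$ over its lowest weight elements.
\item[(c)] On ordinary words, $P=\Pdec$, and $Q$ has the same fibers as $\Qdec$.
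\end{enumerate}
\end{theorem}

The shapes in (a) may have more than $m$ boxes. Before giving the proof, we note that (b) cannot be strengthened to say that each component is one fiber.

\begin{example}\label{two-ex}
Let $n=3$ and $w=1\,1\,\{2,3\}\,1\,1$. Write $F_i$ for the operation of applying $f_i$ as often as possible. Then
\[
F_2F_1F_2(w)=3\,3\,3\,2\,3\quad\text{and}\quad F_1F_2F_1(w)=3\,3\,3\,2\,\{2,3\}
\]
are lowest weight of shapes $(4,1)$ and $(4,2)$. By Theorem~\ref{ch-thm} below, the character of the component of $w$ involves both $\GP_{(4,1)}$ and $\GP_{(4,2)}$. So this component is not isomorphic to any $\SDT_n(\lambda)$. Adding $n-3$ to each letter gives the same conclusion for all $n\geq3$.
\end{example}

\subsection{Proof of Theorem~\ref{main-thm}}\label{proof-sect}

The odd operators enter only through the following lemma. Note first that
\begin{equation}\label{one-eq}
e_j(1\,v)=1\,e_j(v)\quad\text{whenever $j\in[n-1]$ and $e_j(v)\neq0$,}
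\end{equation}
because the set $\{1\}$ contributes no left brackets.

\begin{lemma}\label{first-lem}
Let $2\leq k\leq n$ and let $v$ be a set-valued word with letters in $[k]$. Suppose some $X\subseteq v^{(k-1)}$ satisfies
\[
v^{(k)}\prec X\prec v^{(k-2)}\prec\dots\prec v^{(1)}.
\]
Then $k\,v$ is sent to $1\,v$ by a product of squares of crystal operators with indices in $\{\bar1,1,\dots,k-1\}$. This product depends only on $k$ and $\wt(v)$.
\end{lemma}

\begin{proof}
Say that a word $u$ has \defn{type $j$} if $u^{(k)}\prec\dots\prec u^{(1)}$ holds after $u^{(j)}$ is replaced by some subset $Y$. Thus $v$ has type $k-1$. Suppose $u$ has type $j$ with $2\leq j<k$. Then $f_{j-1}(u)=0$, so $z=\sigma_{j-1}(u)$ is obtained by applying an even power of $e_{j-1}$ determined by $\wt(u)$. By Lemma~\ref{greedy-lem}(b), the set $z^{(j)}$ is entrywise at least the set of the $|u^{(j-1)}|$ smallest elements of $Y$, and so
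\[
z^{(j+1)}\prec z^{(j)}\prec u^{(j-1)}\subseteq z^{(j-1)}.
\]
Hence $z$ has type $j-1$.

Iterating gives a word $E(v)$ of type $1$, where $E$ is a product of even powers of $e_1,\dots,e_{k-2}$. These operators ignore the letter $k$, so $E(k\,v)=k\,E(v)$. For $2\leq j<k$ we have $f_j(E(v))=0$, so $e_j^2$ sends $(j+1)\,E(v)$ to $j\,E(v)$. Finally $e_{\bar1}^2$ sends $2\,E(v)$ to $1\,E(v)$, which is $E(1\,v)$ by \eqref{one-eq}. The required product is $E^{-1}e_{\bar1}^2e_2^2\cdots e_{k-1}^2E$.
\end{proof}

\begin{proposition}\label{slide-prop}
If $w'$ is a slide of $w$, then $w'\sim w$.
\end{proposition}

\begin{proof}
Keep the notation of Definition~\ref{slide-def}. By \eqref{rook-eq}, each of the inequalities
\begin{equation}\label{three-eq}
\alpha_i(t)<\alpha_{i+1}(t-1),\qquad\beta_i(t)<\beta_{i+1}(t-1),\qquad\alpha_i(t)<\beta_{i+1}(t)
\end{equation}
holds when $i<n$, $t\in[m]$, and its left side is positive. Let $h_i(t)=\alpha_i(t)-\beta_i(t)\in\{0,1\}$. We need two observations.
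\begin{itemize}
\item[(i)] If $h_i(t-1)=0$ and $h_i(t)=1$, then $i\in w_t\setminus w'_t$, $i<n$, and $\alpha_i(t)=\beta_{i+1}(t-1)$.
\item[(ii)] If $h_i(t-1)=1$ and $h_i(t)=0$, then $i\in w'_t\setminus w_t$, $i-1\in w_t$, and $\alpha_{i-1}(t)=\beta_i(t-1)$.
\end{itemize}
Indeed, in both cases $\alpha(t)/\beta(t-1)$ has exactly one box at level $i$. The toggle does not move this box, so it has a neighbor in its column. In case (i) the box is in the second strip, and its neighbor is in the first strip at level $i+1$. In case (ii) the box is in the first strip, and its neighbor is in the second strip at level $i-1$. Comparing columns gives the stated equalities.

We now deform the path $y=\alpha$ into $\beta$ one coordinate at a time, in the order $i=n,n-1,\dots,1$. While we work on $y_i$, we therefore have $y_j=\beta_j$ for $j>i$ and $y_j=\alpha_j$ for $j<i$. Treat the maximal intervals $[p,q)\subseteq\{0,\dots,m\}$ on which $h_i=1$ from left to right. On reaching such an interval, $y_i$ agrees with $\beta_i$ before $p$ and with $\alpha_i$ from $p$ on. We perform two steps.

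\medskip\noindent\emph{Deletion: subtract $1$ from $y_i(t)$ for all $t\geq p$.}
If $p=0$, this does not change the word traced by $y$. If $p>0$, then by (i) it deletes $i$ from position $p$. In this case consider the function $d_i$ of Lemma~\ref{sign-lem} before the step. On its domain, \eqref{three-eq} gives
\[
y_i(t)\leq\alpha_i(t)\leq\beta_{i+1}(t-1)\quad\text{and}\quad y_i(t)\leq\alpha_i(t)<\beta_{i+1}(t),
\]
so $d_i(t)\geq1$. If $t<p$, then $y_i(t)=\beta_i(t)<\beta_{i+1}(t-1)$, so $d_i(t)\geq2$. By (i) we have $d_i(p)=\beta_{i+1}(p)-\beta_{i+1}(p-1)\leq1$. Thus $d_i$ has minimum $1$, first attained at $p$, and position $p$ contains both $i$ and $i+1$.

\medskip\noindent\emph{Addition: add $1$ to $y_i(t)$ for all $t\geq q$.}
This does nothing if $q=m+1$. Otherwise, by (ii), it adds $i$ to position $q$, which contains $i-1$. Before this step, $y_i$ agrees with $\beta_i$ before $q$ and with $\alpha_i-1$ from $p$ on. On the domain of $d_{i-1}$ we have $y_i(t-1)\geq\alpha_i(t-1)-1\geq\alpha_{i-1}(t)$, so $d_{i-1}(t)\geq0$. If $t<q$, then also $y_i(t)=\beta_i(t)>\alpha_{i-1}(t)$, so $d_{i-1}(t)\geq1$. By (ii) we have $y_i(q)=y_i(q-1)=\alpha_{i-1}(q)$. Thus $d_{i-1}$ has minimum $0$, first attained at $q$.

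\medskip
It remains to show that $u\sim\tilde u$ whenever one of these steps changes a word $u$ into a different word $\tilde u$. Put $k=i+1$ for a deletion and $k=i$ for an addition. We have seen that the step applies $f_{k-1}$ to the set in the first position where $d_{k-1}$ is minimal, and that this minimum is at most $1$. Moreover $y_k(0)=\beta_k(0)$ and $y_{k-1}(0)\leq\alpha_{k-1}(0)$.

If $\beta_k(0)>0$, then $\beta(0)\to\alpha(0)$ implies $y_k(0)>y_{k-1}(0)$. Hence $\tilde u=f_{k-1}(u)$ by Lemma~\ref{sign-lem}(a).

Suppose instead that $\beta_k(0)=0$. Then $\alpha_j(0)=0$ for $j<k$, and $y_j(0)=0$ for $j\leq k$. We will use only operators with indices in $\{\bar1,1,\dots,k-1\}$, so we ignore all letters greater than $k$, while keeping the original numbering of positions. At every stage $\alpha_j-1\leq y_j\leq\alpha_j$, so \eqref{three-eq} implies
\begin{equation}\label{lattice-eq}
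u^{(k)}\prec\dots\prec u^{(1)}\quad\text{and}\quad\tilde u^{(k)}\prec\dots\prec\tilde u^{(1)}.
\end{equation}
Both words therefore begin with $\{k\}$. This set is not the one that changes, so we can write $u=k\,v$ and $\tilde u=k\,\tilde v$. Applying Lemma~\ref{sign-lem}(a) to the path of $v$ starting at $\mathbf e_k$ shows that $\tilde v=f_{k-1}(v)$. Hence $1\,v\sim1\,\tilde v$ by \eqref{one-eq}. It is now enough to find a set $X$ satisfying the hypothesis of Lemma~\ref{first-lem} for both $v$ and $\tilde v$.
\begin{itemize}
\item For a deletion, take $X=\tilde v^{(i)}\subseteq v^{(i)}$. After the step $y_i\leq\beta_i$, so $|X\cap[t]|\leq\beta_{i+1}(t-1)-1$ for $t\in X$. This says that $v^{(k)}=\tilde v^{(k)}\prec X$. The other relations are in \eqref{lattice-eq}.
\item For an addition, form $X$ by removing the least element of $v^{(k-1)}=\tilde v^{(k-1)}=w^{(k-1)}$. Removing least elements in \eqref{lattice-eq} gives $v^{(k)}\prec X$ and $\tilde v^{(k)}\prec X$. If $k>2$, then $X\prec w^{(k-2)}$ by the first inequality in \eqref{three-eq}. The other relations are again in \eqref{lattice-eq}.
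\end{itemize}
In either case $u\sim1\,v\sim1\,\tilde v\sim\tilde u$.
\end{proof}

The next lemma is a crystal form of Haiman's dual equivalence \cite{Haiman}.

\begin{lemma}\label{ordinary-lem}
Sliding an ordinary word into a single box preserves its classical component. Any isomorphism $\phi$ between classical components of ordinary words preserves $\alpha$-admissibility and commutes with such slides.
\end{lemma}

\begin{proof}
An ordinary word $w$ is $\mu^*$-admissible exactly when $L_\mu\otimes w$ is a classical lowest weight element. This property is preserved by $\mathrm{id}\otimes\phi$.

Now follow the previous proof with $\alpha=\beta+\mathbf e_l$. Every strip is a single box, so $\sum_ih_i(t)=1$ for all $t$. By (ii), when an interval ends at level $k$, one begins at level $k-1$. Thus the steps that change the word come in pairs, an addition followed by a deletion in the same position, for $k=l,l-1,\dots$ in turn. Each pair begins and ends with an ordinary word. Before each pair $d_{k-1}$ takes the value $0$, so the process stops exactly when the word is $\beta$-admissible.

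If $\beta_k>0$, then the pair acts as $f_{k-1}^2$. Otherwise it acts as $f_{k-1}^2$ preceded by one product from Lemma~\ref{first-lem} and followed by the inverse of another. In both cases this is a product of classical operators determined by $\beta$, $k$, and the weight of the word. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
If $\iota(u,w)=(w',u')$, then $w'\sim w$ by Proposition~\ref{slide-prop}, and $u'\sim u$ since $\iota$ is an involution. This proves (b).

By Proposition~\ref{closed-prop} and Theorem~\ref{extreme-thm}(b), a lowest weight word equivalent to an element of $\SDT_n(\nu)$ must be $L_\nu$. In Definition~\ref{ins-def}, the first entry of $\iota(L_\lambda,R(w))$ is lowest weight and equivalent to $R(w)\sim U_N$. Therefore
\[
\iota(L_\lambda,R(w))=(U_N,P(w)).
\]
It follows that $P(w)\sim L_\lambda$, so $P(w)\in\SDT_n(\lambda)$. Comparing weights gives $\wt(P(w))=\wt(w)$.

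Conversely, let $T\in\SDT_n(\lambda)$ have size $N$ and let $v\in\bS_n^{\otimes m}$ be lowest weight of shape $\lambda$. The same uniqueness shows that $\iota(U_N,T)=(L_\lambda,R)$ for some $R$, and then that $\iota(v,R)=(U_N,w)$ for some $w\in\bS_n^{\otimes m}$ of weight $\wt(T)$. As $\iota$ is an involution, the map $(T,v)\mapsto w$ is inverse to $(P,Q)$. This proves (a), and also shows that $P(T)=T$.

Finally let $w$ be ordinary. By Lemma~\ref{ordinary-lem}, $Q(w)$ is the unique lowest weight element in the classical component of $w$. By \cite[Thm.~3.21]{MT1}, this component is a fiber of $\Qdec$, and $\Pdec$ restricts to an isomorphism on it. Lemma~\ref{ordinary-lem} then shows that $w$ and $T=\Pdec(w)$ pass through the same weights under successive slides. Hence $R(w)=R(T)$, and $Q(w)$ and $Q(T)$ have the same shape. Thus $P(w)=P(T)=T$, which proves (c).
\end{proof}

\subsection{Applications to normal crystals}\label{normal-sect}

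\begin{corollary}
The $\sq$-crystal $\SDT_n(\lambda)$ is connected, with unique highest weight element $\Thi_\lambda$.
\end{corollary}

\begin{proof}
Every component has a lowest weight element by Theorem~\ref{main-thm}(b). Now apply Theorem~\ref{extreme-thm}.
\end{proof}

Littlewood--Richardson rules are often proved by checking that they commute with a full Pieri rule, as in \cite{CTY,TY}. For the next theorem, commutation with the Chevalley formula is enough.

\begin{theorem}\label{ch-thm}
Let $\cB$ be a subcrystal of $\bS_n^{\otimes m}$ and let $\alpha\in\cP$. Then
\[
\ch(\cB)\,\GP[\alpha]=\sum_{\substack{w\in\cB\\ w\text{ is $\alpha$-admissible}}}\GP[\alpha+\wt(w)].
\]
In particular, the coefficient of $\GP_\lambda(x_1,\dots,x_n)$ in $\ch(\cB)$ is the number of lowest weight words of shape $\lambda$ in $\cB$.
\end{theorem}

\begin{proof}
Let $D(\alpha)$ be the right side minus the left side, and let $\Pi=\prod_{i=1}^n(1+x_i)$. By Proposition~\ref{slide-prop}, the bijection \eqref{bij-eq} restricts to the chains whose words lie in $\cB$. Summing $\GP[\gamma]$ over these chains and using \eqref{chev-eq} gives
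\begin{equation}\label{harm-eq}
\textstyle\Pi\cdot D(\beta)=\sum_{\beta\to\alpha}D(\alpha)\quad\text{for all }\beta\in\cP.
\end{equation}

Call $\alpha\in\mathbb Z^n$ \defn{generic} if $\alpha_1>0$ and $\alpha_{i+1}-\alpha_i>m$ for all $i\in[n-1]$. In this case every word in $\cB$ is $\alpha$-admissible, and every partition involved in $D(\alpha)$ has $n$ parts. Since $\ch(\cB)$ is symmetric, we may move it inside the sum in \eqref{gp-eq} and reverse its variables. This shows that $D(\alpha)=0$ for generic $\alpha$.

Now fix real numbers $0<x_1<\dots<x_n$. Each $\alpha\in\cP$ is weakly increasing, so no permutation of the monomial $x^\alpha$ exceeds $x^\alpha$. By \eqref{gp-eq}, there is therefore a constant $C$ with $|D(\alpha)|\leq Cx^\alpha$ for all $\alpha\in\cP$. Iterating \eqref{harm-eq} $N$ times yields
\[
|D(\beta)|\leq Cx^\beta\sum\Pi^{-N}x^{s_1+\dots+s_N},
\]
where the sum is over all $s_1,\dots,s_N\in\{0,1\}^n$ such that $\beta+s_1+\dots+s_N$ is not generic. This sum is the probability that $\beta+Z$ is not generic, where the $Z_i$ are independent binomial random variables with $N$ trials and success probabilities $x_i/(1+x_i)$. These success probabilities are positive and strictly increasing in $i$, so the sum tends to $0$ as $N\to\infty$ by the law of large numbers. Thus the polynomial $D(\beta)$ vanishes on a nonempty open set, and is zero.
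\end{proof}

Taking $\alpha=0$ on each component proves the positivity conjecture from \cite{MT2}.

\begin{corollary}
The character of any finite normal $\sq$-crystal is a sum of polynomials $\GP_\lambda(x_1,\dots,x_n)$.
\end{corollary}

Combining Theorems~\ref{extreme-thm}(b) and \ref{ch-thm} proves the Cho--Ikeda conjecture.

\begin{corollary}\label{ci-cor}
One has $\ch(\SDT_n(\lambda))=\GP_\lambda(x_1,\dots,x_n)$. Consequently \eqref{ci-eq} holds for every strict partition $\lambda$.
\end{corollary}

Theorem~\ref{ch-thm} now shows that the coefficient of $\GP_\nu$ in $\GP_\lambda\GP_\mu$ is the number of $\mu^*$-admissible $T\in\SDT_n(\lambda)$ of weight $\nu^*-\mu^*$. This extends the rule for Schur $P$-functions in \cite{GJKKK}, and expresses the rule of \cite{CTY} without rectification.

Unlike in type A \cite{MTY}, the character of a normal crystal cannot be read off from its highest weights.

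\begin{example}
Let $n=3$. The word $w=1\,\{2,3\}\,1\,1\,2\,1$ has weight $(4,2,1)$. It is highest weight, since $e_1$, $e_2$, $e_{\bar1}$ vanish on it and $\sigma_2\sigma_1(w)=3\,3\,1\,\{2,3\}\,3\,1$. Suppose $v\sim w$ is lowest weight. The relation $\sim$ is preserved by restriction to consecutive positions, so $v_1v_2v_3\in\SDT_3((2,1))$ and $v_3v_4v_5\in\SDT_3((3))$. The first condition gives $v_1v_2v_3=332$, and admissibility forces $v_4=3$. The second condition then gives $v_5=3$, so $1\notin v_6$. Thus $\GP_{(4,2,1)}$ does not occur in the character of the component of $w$.
\end{example}

\subsection{Primed words}\label{primed-sect}

A \defn{primed decomposition tableau} \cite{MT1} is a decomposition tableau in which the last entry of the weakly decreasing part of each row may be primed. These tableaux generate the Schur $Q$-functions. The $K$-theoretic analogue $\GQ_\lambda$ is defined by replacing $x^\lambda$ with $x^\lambda\prod_{i=1}^\ell(2+x_i)$ in \eqref{gp-eq}. Expanding this product and applying Corollary~\ref{ci-cor} gives the following.

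\begin{corollary}
If the $\ell$ nonzero parts of $\lambda$ pairwise differ by at least two, then
\[
\GQ_\lambda=\sum_{s\in\{0,1\}^\ell}2^{\ell-s_1-\dots-s_\ell}\sum_{T\in\SDT(\lambda+s)}x^{\wt(T)}.
\]
\end{corollary}

In other words, each row is unprimed, primed, or lengthened by one box, and the terms of lowest degree are the primed decomposition tableaux. For all other $\lambda$, the function $\GQ_\lambda$ is not $\GP$-positive \cite{CM}, so it is not the generating function of any disjoint union of sets $\SDT(\nu)$.

There is a natural candidate for a square root of the primed crystal in \cite{MT1}. Its standard object consists of the nonempty subsets of $\{1',1,\dots,n',n\}$ and has character $\GQ_{(1)}$. To define $e_i$ and $f_i$ on words for $i\in[n-1]$, split each set into its primed part followed by its unprimed part, and use the bracket rule. Let $f_0$ act on the first set meeting $\{1',1\}$ by changing this intersection according to $\{1\}\mapsto\{1',1\}\mapsto\{1'\}$, and let $e_0$ be its inverse. On ordinary primed words, the squares of these operators are those of \cite{MT1}. However, no choice of odd operators can lead to an analogue of Proposition~\ref{closed-prop}.

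\begin{proposition}
If a family of set-valued primed words is closed under $e_0$, $f_0$, $e_1$, $f_1$, then its ordinary members are not exactly the reading words of the primed decomposition tableaux of shape $(2)$.
\end{proposition}

\begin{proof}
The word $1'1$ is such a reading word and $2'1$ is not, but
\[
\begin{aligned}
1'\,1&\xrightarrow{f_1^3}\{1',2'\}\,2\xrightarrow{e_0^2}\{1,2'\}\,2\xrightarrow{e_1^2}\{1,2'\}\,1\xrightarrow{f_0^2}\{1',2'\}\,1\\
&\xrightarrow{f_1^2}2'\,\{1,2\}\xrightarrow{f_0^2}2'\,\{1',2\}\xrightarrow{e_1^2}2'\,\{1',1\}\xrightarrow{e_0}2'\,1,
\end{aligned}
\]
so a closed family containing the first word also contains the second.
\end{proof}

The problem raised in \cite{MT2} of finding a decomposition tableau formula for every $\GQ_\lambda$ remains open.

\end{document}
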